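\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\title{Stability for the theorems of Macaulay and Green}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a homogeneous ideal in a complex polynomial ring which nearly
attains the real-variable form of Macaulay's growth bound in one degree must
nearly coincide, in that degree, with the ideal of a linear subspace. The
constants depend on neither the degree nor the number of variables, and both
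the range of approximation and the linear error bound are optimal up to
absolute factors. We prove a corresponding theorem for Green's hyperplane
restriction bound, and deduce an approximate form of Gotzmann persistence and
an inverse theorem for iterated sumsets.
\end{abstract}

\section{Introduction}

The possible Hilbert functions of graded algebras were determined by Macaulay
\cite{Mac} in 1927. His bound on the growth from one degree to the next, and
Green's companion bound \cite{Green} for restriction to a hyperplane, are used
in the study of Hilbert schemes, Noether--Lefschetz loci, face numbers of
polytopes and sumsets. Many of these uses depend on knowing the structure of
the ideals that attain the bounds. Our subject is the structure of ideals that
nearly attain them.

Let $I$ be a homogeneous ideal in $R=\mathbb{C}[X_1,\dots,X_n]$. We write
$h_j=\dim (R/I)_j$ and $\bar h_j=\dim (R/(I,\ell))_j$, where $\ell$ is a
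general linear form. For real $x$ let $P_k(x)=\binom{x+k-1}{k}$, so that
$P_k(m)$ counts the monomials of degree $k$ in $m$ variables. If $d\ge1$ and
$h_d=P_d(x)$ with $x\ge1$ then
\begin{equation}\label{MG}
h_{d+1}\le P_{d+1}(x) \qquad\text{and}\qquad \bar h_d\le P_d(x-1).
\end{equation}
These are the real-variable forms of the theorems of Macaulay and Green (see
\cite[Theorem 5.10]{Eliahou} for the first). When $x$ is an integer they agree
with the exact forms, and equality holds for a \emph{linear ideal}, by which we
mean an ideal generated by linear forms.

Equality in Macaulay's theorem was analysed by Gotzmann \cite{Gotz} and by
Bigatti, Geramita and Migliore \cite{BGM}, and cases of equality in Green's
theorem were described in \cite{Green,BZ,AMS}. Much less is known about
approximate equality. Chiantini and Migliore \cite{CM} obtained information on
the base locus when the growth is one less than Macaulay's maximum, and
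Otwinowska \cite{Otw} proved asymptotic results for large degree in a fixed
number of variables. For the Kruskal--Katona theorem, which is the analogue for
set systems, stability was proved by Keevash \cite{Keevash}, answering a
question of Mubayi, and was made sharp for families very close to extremal by
Keevash and Long \cite{KL}. For general ideals we know of no such theorem, even
when $d=2$.

Our first result solves this stability problem for \eqref{MG} in all degrees.
We measure the distance between ideals in degree $j$ by
$\dist_j(I,J)=\dim(I_j+J_j)-\dim(I_j\cap J_j)$, and we put
\[ L=L(x,d)=(x+d)\log(1+d/x). \]
Note that $L\ge d$, and that $L\le 2d$ if $x\ge d$.

\begin{thm}\label{thm:mac}
There is an absolute constant $C$ with the following property. Suppose
$d\ge1$, $\eta\ge0$, $h_d=P_d(x)$ with $x\ge1$, and
$h_{d+1}\ge(1-\eta/L)P_{d+1}(x)$. Then there is a linear ideal $\p$ with
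$\dist_j(I,\p)\le C\eta P_j(x)$ for $j=d$ and $j=d+1$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}[(i)]
\item The scale $L$ is correct in every degree and dimension. Let $I$ define
two disjoint coordinate $(m-1)$-planes in $\mathbb{P}^{2m-1}$, so $h_j=2P_j(m)$
for $j\ge1$. The hypothesis holds with
$\eta=(x-m)\log(1+d/x)\le\log(P_d(x)/P_d(m))=\log2$, but
$\dist_{d+1}(I,\p)\ge h_{d+1}/2$ for every linear ideal $\p$. (By Lemma
\ref{lem:torus} it suffices to consider $\p$ generated by variables, and then
one uses $P_k(m_1+m_2)\ge P_k(m_1)+2P_k(m_2)$ for $m_1\ge m_2$ and $k\ge2$.)
\item The linear dependence on $\eta$ cannot be improved for any $d$. If
$I=(X_1^2)$ and $n\ge2d$ then $h_j=P_j(n)-P_{j-2}(n)$, and the hypothesis holds
with $\eta=O(d^2/n^2)$. Every linear ideal has
$\dist_{d+1}(I,\p)\ge P_{d-1}(n)$, which has order $(d^2/n^2)h_{d+1}$.
\item For fixed $d$ the theorem allows $h_{d+1}$ to fall short of the bound by
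a constant proportion. However, our benchmark is \eqref{MG} rather than the
exact form of Macaulay's theorem. If $d\ge x$ and $\eta$ is small, the
conclusion forces $x$ to be close to an integer, so we say nothing about
extremal ideals such as those of quadrics in large degree.
\end{enumerate}

The same structure is forced by a weaker kind of information, concerning a
single degree and a general hyperplane.

\begin{thm}\label{thm:green}
There is an absolute constant $C$ such that if $d\ge1$, $\eta\ge0$,
$h_d=P_d(x)\ge2$ with $x\ge1$, and
$\bar h_d\ge\big(1-\frac{\eta d}{xL}\big)P_d(x-1)$, then
$\dist_d(I,\p)\le C\eta h_d$ for some linear ideal $\p$.
\end{thm}

The condition $h_d\ge2$ is needed, as every ideal with $h_d=1$ attains Green's
bound. For $\eta=0$ we recover the description of equality in
\cite[Theorem 3]{Green} (see also \cite{BZ}).

We give two applications. Gotzmann's persistence theorem shows that if $I$ is
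generated in degrees at most $d$ and grows maximally from degree $d$ to $d+1$,
then this growth continues and determines the Hilbert polynomial. For ideals
generated in low degree, nearly maximal growth already forces a linear space of
the expected size into the zero set.

\begin{thm}\label{thm:persist}
There is an absolute constant $c>0$ such that the following holds in the
setting of Theorem \ref{thm:mac}. If $I$ is generated in degrees at most $e$,
where $1\le e\le d+1$, and $\eta\le cP_{d+1-e}(x)/P_{d+1}(x)$, then
$I\subset\p$. Thus the zero set of $I$ contains an $(m-1)$-plane with
$P_d(m)\ge(1-C\eta)h_d$, and $h_j\ge P_j(m)$ for all $j$.
\end{thm}

For $e=2$, the example in Remark (ii) shows that the condition on $\eta$ has
the right order. Next let $A$ be a finite non-empty subset of a commutative
semigroup, and let $dA$ be the set of sums of $d$ elements of $A$. Eliahou and
Mazumdar \cite{EM} used Macaulay's theorem to show that $|dA|=P_d(x)$ implies
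$|(d+1)A|\le P_{d+1}(x)$. We show that near-equality only occurs when most of
$dA$ comes from a subset whose $d$-fold sums are mostly distinct.

\begin{thm}\label{thm:sum}
If $|dA|=P_d(x)$ with $d,x\ge1$ and $|(d+1)A|\ge(1-\eta/L)P_{d+1}(x)$, then
some $B\subset A$ has $|dB|\ge(1-C\eta)\max\{|dA|,P_d(|B|)\}$, where $C$ is as
in Theorem \ref{thm:mac}.
\end{thm}

The usual reduction to monomial ideals does not prove these stability theorems,
since an initial ideal can be much closer to a linear ideal than $I$ is. We use
instead the two operations in Green's induction \cite{Green}, which pass to
$(I,\ell)$ or to $I:\ell$. One of these is always at least as close to extremal
as $I$, and undoing it loses only a bounded amount of accuracy. After each step
we restore the original accuracy by a local stability theorem. This device for
preventing the accumulation of errors is due to Keevash and Long \cite{KL}, who
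applied it to compressions of set systems. The main work lies in local
stability, where the difficulty is that there is no preferred set of variables.
We choose an inner product by a minimisation of Kempf--Ness type \cite{KN}, as
in operator scaling (see \cite{FSG}), and so convert bounds on dimensions into
bounds on eigenvalues. We then use a spectral gap, and a fourth moment estimate
in the manner of Friedgut, Kalai and Naor \cite{FKN}.

Section 2 introduces the dual formulation and the numerical facts that we need.
Local stability is established in Section 3, and Theorems \ref{thm:mac} and
\ref{thm:green} in Section 4. Section 5 contains the applications, and we close
with some open problems.

\medskip
\noindent\textbf{Notation.} We write $|F|$ for the dimension of a vector space
$F$, and $\Sy^dV$ for the $d$th symmetric power of $V$. The word `general'
refers to a non-empty Zariski open set. Constants implied by $O(\cdot)$ are
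absolute, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

\section{Estimates}

We will use the following identities freely:
\[ P_k(x)=\tfrac{x+k-1}{k}P_{k-1}(x),\quad
P_k(x-1)=\tfrac{x-1}{k}P_{k-1}(x)=\tfrac{x-1}{x+k-1}P_k(x),\quad
\sum_{j=0}^kP_j(x)=P_k(x+1). \]

\begin{lem}\label{lem:binom}
\begin{enumerate}[(i)]
\item Suppose $k\ge1$, $x,y>0$ and $P_k(x)=(1+O(\tau))P_k(y)$ with $\tau$
small. Then $x/y$, $P_k(x+1)/P_k(y+1)$ and $P_j(x)/P_j(y)$ for $j\le k+1$ are
all $1+O(\tau)$. So is $P_k(x-1)/P_k(y-1)$ if $x,y\ge3/2$.
\item If $d,x\ge1$, $0\le\eta\le1/4$ and $\Delta=\eta/\log(1+d/x)$, then
$\Delta\le x/2$ and $P_d(x)\le\exp(4\eta)P_d(x-\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The factors in $P_k(x)/P_k(y)=\prod_{i<k}\frac{x+i}{y+i}$ lie on the same side
of $1$ and approach $1$ as $i$ increases. With the identities above, this gives
(i). For (ii) we use $1/y\le2\log(1+1/y)$ for $y\ge1$. This gives
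$\Delta\le2\eta x$ and
$\log\frac{P_d(x)}{P_d(x-\Delta)}\le2\Delta\sum_{i<d}\frac1{x+i}
\le4\Delta\log(1+d/x)$.
\end{proof}

Let $V$ be the dual of $R_1$. Each $\ell\in V^*=R_1$ acts on the symmetric
algebra of $V$ as a derivation $\pl_\ell$, and this makes $\Sy^dV$ dual to
$R_d$. For a subspace $F\subset\Sy^dV$ we define the \emph{shadow}
$\pl F=\sum_\ell\pl_\ell F$, the \emph{link} $F_\ell=\pl_\ell F$, and the
\emph{section} $F^\ell=F\cap\ker\pl_\ell=F\cap\Sy^d(\ker\ell)$. Thus
$|F|=|F_\ell|+|F^\ell|$. Let $u(F)=\max_\ell|F_\ell|$, which is attained for
general $\ell$. If $F=I_d^\perp$ then $|F|=h_d$, $|F^\ell|=\bar h_d$ for general
$\ell$, and $\pl F\subset I_{d-1}^\perp$.

For $F\ne0$ and $d\ge1$ we define $\sigma=\sigma(F)$, $a=a(F)\ge1$ and $K=K(F)$
by
\[ \sigma=\frac{u(F)}{|F|}=\frac{d}{a+d-1},\qquad |F|=KP_d(a). \]
Then $u(F)=KP_{d-1}(a)$, and $|F^\ell|=KP_d(a-1)$ for general $\ell$. If
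$F=\Sy^dW$ then $a=|W|$ and $K=1$. We define $a^*(F)$ and $K^*(F)$ in the same
way with $|\pl F|$ in place of $u(F)$, provided that $a^*(F)>0$. Note that
$a^*\le a$ and $K^*\ge K$. We say that $F$ is \emph{$\tau$-close} to a subspace
$W\subset V$ if
\[ |F\cap\Sy^dW|\ge(1-\tau)\max\{|F|,|\Sy^dW|\}, \]
and that $F$ is \emph{$\tau$-linear} if it is $\tau$-close to some $W$.

Given $W$, let $\out(F)=\out_W(F)=|F|-|F\cap\Sy^dW|$. This cannot increase on
passing to a subspace of $F$ or to a link. Fix a complement $Y$ of $W$ with
basis $v_1,\dots,v_r$. Let $V_i=W+\langle v_1,\dots,v_i\rangle$, and let
$y_1,\dots,y_r\in V^*$ vanish on $W$ and be dual to $v_1,\dots,v_r$. The
\emph{pieces} of $F$ outside $W$ are the spaces
$G_i=\pl_{y_i}(F\cap\Sy^dV_i)\subset\pl F$. They satisfy $|G_i|\le u(F)$ and
$\out(F)=\sum_i|G_i|$. As derivatives commute, the $i$th pieces of $\pl F$ and
$F_\ell$ contain $\pl G_i$ and $\pl_\ell G_i$ respectively. Hence, for general
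$\ell$,
\begin{equation}\label{pieces}
\out(\pl F)\ge\sum_i|\pl G_i|,\quad \out(F_\ell)\ge\sum_iu(G_i),\quad
u(F)\ge u(F\cap\Sy^dW)+\sum_iu(G_i).
\end{equation}
When $W$ is a hyperplane $\ker\ell$, the last inequality reads
\begin{equation}\label{split}
u(F)\ge u(F^\ell)+u(F_\ell).
\end{equation}

The next lemma is a form of Green's induction.

\begin{lem}\label{lem:rec}
Suppose $d\ge2$, $a=a(F)>1$ and $\ell$ is general. Put
$u_0=\frac{d-1}{a+d-2}u(F)$.
\begin{enumerate}[(i)]
\item If $u(F_\ell)\le u_0$ then $a(F_\ell)\ge a$ and $K(F_\ell)\le K(F)$.
\item If $u(F_\ell)\ge u_0$ then $a(F^\ell)\ge a-1$ and $K(F^\ell)\le K(F)$.
\end{enumerate}
Furthermore, $K(F)\ge1$ for every non-zero $F$ of positive degree.
\end{lem}

\begin{proof}
In (i) we have $|F_\ell|=u(F)=K(F)P_{d-1}(a)$ and
$(d-1)|F_\ell|\ge(a+d-2)u(F_\ell)$. In (ii) we have
$|F^\ell|=\frac{a-1}{d}u(F)=K(F)P_d(a-1)$, and \eqref{split} gives
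$u(F^\ell)\le\frac{a-1}{a+d-2}u(F)$, so $d|F^\ell|\ge(a+d-2)u(F^\ell)$. Both
statements follow. The last assertion follows by induction on $d+|V|$, as $K=1$
if $d=1$ and $K=|F|$ if $a=1$.
\end{proof}

\begin{lem}\label{lem:lym}
Let $G\subset\Sy^kV$ and $k,x,\rho\ge1$. If $|G|\le\rho P_k(x)$ then
$|\pl G|\ge u(G)\ge\frac{k\rho^{-1/k}}{x+k-1}|G|$. If $|G|=P_k(x)$ then
$|\pl^iG|\ge P_{k-i}(x)$ for $0\le i\le k$.
\end{lem}

\begin{proof}
We may assume $G\ne0$. With $a=a(G)$, Lemma \ref{lem:rec} gives
$P_k(a)\le\rho P_k(x)$. If $a>x$ then $\frac{a+k-1}{x+k-1}$ is the least of the
$k$ factors of $P_k(a)/P_k(x)$. So in any case
$a+k-1\le\rho^{1/k}(x+k-1)$, which is the first statement. The second follows
by iterating the case $\rho=1$.
\end{proof}

This proves \eqref{MG}. We also need to know that a small deficit in a dense
space is magnified in its sections.

\begin{lem}\label{lem:dense}
For all $B,c>0$ there is $\tau>0$ such that the following holds. Suppose
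$|W|=m\ge2$, $d\ge cm$, $F\subset\Sy^dW$, $|F|=(1-t)P_d(m)$ with $t\le\tau$,
and $|F^\ell|=(1-\bar t\,)P_d(m-1)$ for general $\ell$. Then
$(m-1)(\bar t-t)\ge Bt$.
\end{lem}

\begin{proof}
We may assume $t>0$. For any proper subspace $F\subset\Sy^dW$, let
$j(F)=P_d(m)-|F|$ and $\bar j(F)=P_d(m-1)-|F^\ell|$. These are the dimensions
of the annihilator of $F$ and of its restriction to a general hyperplane, so
$1\le\bar j\le j$. Regarding $F^\ell$ as a subspace of $\Sy^d(\ker\ell)$, we
have $j(F^\ell)=\bar j(F)$ and $j(F_\ell)=j(F)-\bar j(F)$. For $m\ge3$,
\eqref{split} rearranges to $\bar j(F)\ge\bar j(F^\ell)+\bar j(F_\ell)$. These
are the relations used in proving Lemma \ref{lem:rec}, with $(j,\bar j,m-1)$ in
place of $(|F|,u,d)$ and with link and section exchanged. So if $z\ge1$ is
defined by $(m-1)j=(z+m-2)\bar j$, the same induction gives $j\ge P_{m-1}(z)$.
(The base cases are $z=1$, and $m=2$, where $\bar j=1$.)

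Since $P_d(m)=P_{m-1}(d+1)$ and $t<1$, we obtain $z<d+1$ and
$t\ge(\frac{z}{d+1})^{m-1}$. Also $\bar t/t=\frac{d+m-1}{z+m-2}$. If the
conclusion fails then $\frac{z+m-2}{d+m-1}>\frac{m-1}{m-1+B}$. This implies both
$\frac{z}{d+1}\ge1-\frac{B'}{m}$, where $B'=2B(1+1/c)$, and
$\frac{z}{d+1}\ge\frac1{m+B}$. Using the first bound if $m\ge2B'$ and the
second otherwise, we find that $t$ is bounded below in terms of $B$ and $c$.
For small $\tau$ this is a contradiction.
\end{proof}

Next we vary the general linear form. Arguments of this kind go back to
Flanders \cite{Flanders}, and were used for equality cases in \cite{Green,BZ}.

\begin{lem}\label{lem:osc}
For general $\ell$ we have $\pl F^\ell\subset F_\ell$ and
$|F|\ge\sum_{i=0}^d|\pl^iF^\ell|$.
\end{lem}

\begin{proof}
Let $f\in F^\ell$ and $y\in V^*$. The rank of $\pl_{\ell+sy}$ on $F$ is constant
near $s=0$, so there is a power series $\sum f_is^i$, with $f_i\in F$ and
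$f_0=f$, that is annihilated by $\pl_{\ell+sy}$. Then
$\pl_\ell f_i=-\pl_yf_{i-1}$, so $\pl_\ell^if_i=(-1)^i\pl_y^if$ and
$\pl_\ell^{i+1}f_i=0$. The elements $\pl_y^if$ span $\pl^iF^\ell$, so
$\pl^iF^\ell\subset\pl_\ell^i(F\cap\ker\pl_\ell^{i+1})$. The spaces on the right
are isomorphic to the successive quotients of a filtration of $F$, which gives
both statements.
\end{proof}

The last two lemmas of this section deal with the two ends of the range of $a$.

\begin{lem}\label{lem:base}
Suppose $d\ge2$, $|F|\ge2$ and $K(F)\le1+\eta<4/3$. Then $a(F)\ge3/2$. If also
$a(F)\le2$ and $|F^\ell|=1$ for general $\ell$, then $F$ is $\eta$-linear.
\end{lem}

\begin{proof}
If $a=1$ then $K=|F|\ge2$, so $a>1$ and $F^\ell\ne0$. By Lemma \ref{lem:osc},
$|F|\ge d+1=P_d(2)\ge\frac43P_d(3/2)$, so $a\ge3/2$.

For the second statement, note that $|F|\le(1+\eta)(d+1)<2d$. If
$|\pl F^\ell|\ge2$ then Lemma \ref{lem:lym} gives $|\pl^iF^\ell|\ge2$ for
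$1\le i\le d-1$, contrary to Lemma \ref{lem:osc}. So $|\pl F^\ell|=1$, which
means that $F^\ell$ is spanned by a $d$th power. Thus the closed set
$\{[v]\in\mathbb{P}(V):v^d\in F\}$ meets a general hyperplane in exactly one
point. By B\'ezout's theorem it contains a line $\mathbb{P}(W)$. Then
$\Sy^dW\subset F$ and $|\Sy^dW|=d+1$, so $F$ is $\eta$-close to $W$.
\end{proof}

\begin{lem}\label{lem:star}
Suppose $d\ge2$, $a=a(F)\ge2d$ and $K=K(F)\le1+\eta$, with $\eta$ sufficiently
small. Then $a^*(F^\ell)\ge a/2$ and $K^*(F^\ell)\le1+O(\eta)$ for general
$\ell$.
\end{lem}

\begin{proof}
Write $b=a-1$ and $|F^\ell|=KP_d(b)=P_d(x)$. By Lemmas \ref{lem:lym} and
\ref{lem:osc},
\[ |\pl F^\ell|\le u(F)-\sum_{j=0}^{d-2}P_j(x)=KP_{d-1}(a)-P_{d-2}(x+1). \]
The numbers $\rho_i=\frac{x+i}{b+i}\ge1$ for $0\le i<d$ have product $K$. We
have $\rho_{d-1}\le K^{1/d}$ and $\rho_0-1\le2(\rho_{d-1}-1)$, so
\[ P_{d-2}(x+1)=\frac{K}{\rho_0\rho_{d-1}}P_{d-2}(a)
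=(1-O(\eta/d))KP_{d-2}(a). \]
Now $P_{d-1}(a)-P_{d-2}(a)=P_{d-1}(b)\ge P_{d-2}(a)$, so
$|\pl F^\ell|\le(1+O(\eta/d))KP_{d-1}(b)$. Therefore
$a^*(F^\ell)\ge(1-O(\eta/d))b$ and $K^*(F^\ell)\le K(1-O(\eta/d))^{-d}$.
\end{proof}

\section{Local stability}

We now show that a nearly extremal space which is roughly linear is in fact
$O(\eta)$-linear. The argument depends on the size of $\sigma(F)$, which is the
proportion of $F$ that is lost on removing one general variable. The first
subsection treats the case that $\sigma$ is bounded below. The next two prepare
for the case of small $\sigma$, which occupies the fourth.

\subsection{Local stability in large degree}

\begin{lem}\label{lem:rigid}
For every $c_0>0$ there is $\tau>0$ such that if $d\ge2$, $|F|\ge2$,
$\sigma(F)\ge c_0$, $K(F)\le1+\eta\le1+\tau$ and $F$ is $\tau$-close to $W$,
then $F$ is $2\eta$-close to $W$.
\end{lem}

\begin{proof}
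Write $m=|W|$, $N=P_d(m)$, $F_0=F\cap\Sy^dW$, $|F_0|=(1-t)N$ and $\out(F)=sN$,
so $s,t\le2\tau$. By Lemmas \ref{lem:binom} and \ref{lem:base},
$m=(1+O(\tau))a$, so $m\ge2$ and $\frac{d}{m+d-1}\ge c_0/2$.

Let $y=1+(m-1)(1-1/d)$. Then
$P_{d-1}(y)\ge(1-1/d)^{d-1}P_{d-1}(m)\ge P_{d-1}(m)/3\ge sN$ for small $\tau$.
So by Lemma \ref{lem:lym}, each piece satisfies
$u(G_i)\ge\frac{d-1}{y+d-2}|G_i|=\frac{d}{m+d-1}|G_i|$. If a general section of
$F_0$ has dimension $(1-\bar t\,)P_d(m-1)$, then Lemma \ref{lem:dense} with
$B=8/c_0$ gives
\[ (m+d-1)u(F_0)-d|F_0|=(m-1)(\bar t-t)N\ge BtN. \]
By \eqref{pieces} we deduce $(m-a)u(F)=(m+d-1)u(F)-d|F|\ge BtN$, so
$m-a\ge Bt/2$. Hence $\log(N/P_d(a))\ge\frac{(m-a)d}{m+d-1}\ge2t$, and
\[ \eta\ge\log K(F)=\log(1+s-t)+\log(N/P_d(a))\ge(s+t)/2. \qedhere \]
\end{proof}

\subsection{Choosing an inner product}

Let $U$ be a Hermitian space. Let $E(U)$ denote either $\Sy^dU$ or
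$U\otimes E_0$ for a fixed Hermitian space $E_0$, and put $q=d$ or $q=1$
respectively. We write $\hat X$ for the Lie algebra action of $X\in\End U$ on
$E(U)$. If $F\subset E(U)$ has orthogonal projection $\Pi$, its \emph{marginal}
is the positive semidefinite operator $\mu(F)$ on $U$ defined by
$\tr(\mu(F)X)=\tr(\Pi\hat X)$. It has trace $q|F|$. When $F$ is spanned by
monomials, the eigenvalues of $\mu(F)$ are the total degrees of the variables.
The following lemma replaces the operation of discarding variables of low
degree.

\begin{lem}\label{lem:scale}
Let $F\subset E(U)$ and $\lambda>0$. There are $g\in GL(U)$ and a subspace
$U'\subset U$ such that
\[ |F|-|F\cap E(U')|+\lambda|U'|\le\min\{\lambda|U|,q|F|\}, \]
and if $\mu(gF)$ has $n_+$ eigenvalues greater than $\lambda$ and $n_-$
eigenvalues less than $\lambda$, then $|U'|\ge n_+$ and $\codim U'\ge n_-$.
\end{lem}

\begin{proof}
Let $f$ be a unit vector spanning $\bigwedge^{|F|}F\subset\bigwedge^{|F|}E(U)$.
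For $T>0$ choose $p$ to minimise
\[ \Phi(p)=\log\langle pf,f\rangle-\lambda\log\det p \]
among Hermitian $p\in GL(U)$ with $1\le p\le\exp T$. Put $g=p^{1/2}$. As
$p+sZ=g(1+sg^{-1}Zg^{-1})g$, the derivative of $\Phi$ at $p$ in direction $Z$ is
$\tr(\Gamma Z)$, where $\Gamma=g^{-1}(\mu(gF)-\lambda)g^{-1}$. The set of
admissible operators is convex, so $p$ minimises $p'\mapsto\tr(\Gamma p')$ on
it. Hence $p$ acts as $1$ on the positive spectral subspace of $\Gamma$ and as
$\exp T$ on the negative one. By Sylvester's law of inertia these subspaces
have dimensions $n_+$ and $n_-$.

Let $\zeta_T=T^{-1}\log p$. Pass to a sequence $T\to\infty$ along which $n_\pm$
are constant and $\zeta_T\to\zeta$. Then $0\le\zeta\le1$, and $\zeta$ has
eigenvalues $0$ and $1$ with multiplicities at least $n_+$ and $n_-$.

Comparison with the scalars $1$ and $\exp T$ gives $\Phi(p)\le T\gamma$, where
$\gamma=\min\{0,q|F|-\lambda|U|\}$. The function
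$s\mapsto\log\langle\exp(s\zeta_T)f,f\rangle$ is convex and vanishes at $0$, so
$s^{-1}\log\langle\exp(s\zeta_T)f,f\rangle-\lambda\tr\zeta_T\le\gamma$ for
$0<s\le T$. Letting $T\to\infty$ and then $s\to\infty$, we obtain
$w-\lambda\tr\zeta\le\gamma$, where $w$ is the largest $\zeta$-weight occurring
in $f$.

Let $U_r$ and $E_r$ be the sums of the eigenspaces of $\zeta$ and $\hat\zeta$
with eigenvalue at most $r$. Then $E_r\subset E(U_r)$, as $\zeta\ge0$. Using a
basis of $F$ adapted to the filtration $F\cap E_r$, we find
\[ w=\int_0^\infty(|F|-|F\cap E_r|)\,dr\ge\int_0^1(|F|-|F\cap E(U_r)|)\,dr. \]
Since $\tr\zeta=\int_0^1\codim U_r\,dr$, some $r\in[0,1)$ satisfies
$|F|-|F\cap E(U_r)|-\lambda\codim U_r\le\gamma$. We take $U'=U_r$, and $g$ from
any term of the sequence.
\end{proof}

\subsection{Spectral estimates}

Let $W$ have orthonormal basis $w_1,\dots,w_m$, where $m\ge2$. We use the inner
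product on the symmetric algebra for which multiplication by $w_i$ is adjoint
to $\pl_i=\pl/\pl w_i$, and write $E_{il}=w_i\pl_l$. Recall the following
standard facts about representations of $\mathfrak{gl}_m$ (see \cite{FH}).
There is an orthogonal decomposition $\End(\Sy^kW)=\bigoplus_{j=0}^kH_j$, where
$H_j$ is irreducible with highest weight $(j,0,\dots,0,-j)$. Here $H_0$ consists
of the scalars and $H_1=\{\hat X:\tr X=0\}$. The Casimir element
$\sum_{i,l}E_{il}E_{li}$ acts as $k(k+m-1)$ on $\Sy^kW$ and as $2j(j+m-1)$ on
$H_j$. Expanding $\sum_{i,l}[E_{il},[E_{li},Z]]$, we deduce that
\begin{equation}\label{casimir}
\sum_{i,l}E_{il}ZE_{li}=\big(k(k+m-1)-j(j+m-1)\big)Z\qquad\text{for }Z\in H_j.
\end{equation}

\begin{lem}\label{lem:gap}
Let $k\ge1$, $M\subset U\otimes\Sy^kW$ and $\pl_WM=\sum_i(1\otimes\pl_i)M$.
Write the orthogonal projection onto $M$ as $\Pi=\sum_j\Pi_j$, with
$\Pi_j\in\End(U)\otimes H_j$. Then
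\[ (m+k-1)|\pl_WM|-k|M|\ge\frac{m}{m+k-1}\sum_jj\|\Pi_j\|^2. \]
\end{lem}

\begin{proof}
We may assume $M\ne0$. The operator $Z=\sum_i\pl_i\Pi\pl_i^*$ is positive
semidefinite, with image $\pl_WM$ and trace $k|M|$. By \eqref{casimir},
$\|Z\|^2=\sum_{i,l}\tr(\Pi E_{il}\Pi E_{li})=A-D$, where $A=k(k+m-1)|M|$ and
$D=\sum_jj(j+m-1)\|\Pi_j\|^2$. By Cauchy--Schwarz,
\[ |\pl_WM|\ge\frac{k^2|M|^2}{A-D}\ge\frac{k^2|M|^2}{A}\Big(1+\frac DA\Big)
=\frac{k|M|}{m+k-1}+\frac{D}{(m+k-1)^2}. \qedhere \]
\end{proof}

\begin{lem}\label{lem:moments}
Suppose $d\le m$ and $\xi_1,\dots,\xi_m$ are real with sum zero. Let
$\phi=\sum_i\xi_i\nu_i$, where $\prod_iw_i^{\nu_i}$ is a uniformly random
monomial of degree $d$. Then $\mathbb{E}\phi^2=\kappa\sum_i\xi_i^2$, where
$\kappa=\frac{d(m+d)}{m(m+1)}$, and
$\mathbb{E}\phi^4=O\big(\max_i\xi_i^2\cdot\mathbb{E}\phi^2
+(\mathbb{E}\phi^2)^2\big)$.
\end{lem}

\begin{proof}
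We can generate the monomial by choosing a permutation of $\{1,\dots,d\}$ with
probability proportional to $m^{\#\text{cycles}}$, and giving the points of
each cycle $c$ a common variable $w_{i(c)}$, independently and uniformly.
(Every monomial corresponds to $d!$ pairs consisting of a word and a
permutation fixing it.) Two given points share a cycle with probability
$1/(m+1)$. For $k\le4$, the cycles induce a given partition of $k$ given points
into $b$ blocks with probability $O(m^{b-k})$.

Given the permutation, $\phi=\sum_c|c|\xi_{i(c)}$ is a sum of independent terms
with mean zero, where $|c|$ is the length of $c$. Counting tuples of points, we
have $\mathbb{E}\sum_c|c|^2=d+\frac{d(d-1)}{m+1}=m\kappa$,
$\mathbb{E}\sum_c|c|^4=O(d)$ and $\mathbb{E}(\sum_c|c|^2)^2=O(d^2)$. The first
of these gives the formula for $\mathbb{E}\phi^2$. The others give
$\mathbb{E}\phi^4=O\big(\frac dm\sum\xi_i^4+(\frac dm\sum\xi_i^2)^2\big)$, and
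$\kappa\ge d/m$.
\end{proof}

\subsection{Local stability in small degree}

In this case the approximating subspace may have to move. Note that the
hypothesis involves the whole shadow.

\begin{lem}\label{lem:local}
There is an absolute constant $\tau>0$ such that if $2\le d\le\tau a^*(F)$,
$K^*(F)\le1+\eta\le1+\tau$ and $F$ is $\tau$-linear, then $F$ is
$O(\eta)$-linear.
\end{lem}

\begin{proof}
Fix a small absolute constant $\delta>0$. We write $o(1)$ for quantities that
tend to zero with $\tau$, uniformly in all other parameters. Choose $W$ to
minimise
\[ \delta\out_W(F)+(1-\delta)\big(|\Sy^dW|-|F\cap\Sy^dW|\big). \]
Write $m=|W|$, $N=P_d(m)$, $N'=P_{d-1}(m)$, $F_0=F\cap\Sy^dW$, $|F_0|=(1-t)N$
and $\out(F)=sN$. The minimum is $O(\tau)|F|$, so $s,t=o(1)$. By Lemma
\ref{lem:binom}, $m=(1+o(1))a^*(F)$, so $d=o(m)$ and
$|\pl F|=(1+o(1))N'=(1+o(1))Nd/m$. By minimality, every $W'\subset V$ satisfies
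\begin{equation}\label{opt}
|F\cap\Sy^dW'|-|F_0|\le(1-\delta)(|\Sy^dW'|-N).
\end{equation}
For a space $G$ of any degree, put $\Lambda(G)=(m+d-1)|\pl G|-d|G|$. We will
bound $\Lambda(F)$ from below, treating the parts inside and outside $W$
separately.

\medskip\noindent\emph{The part inside $W$.} We claim that
\begin{equation}\label{inside}
\Lambda(F_0)\ge\tfrac32tN.
\end{equation}
Apply Lemma \ref{lem:scale} to $F_0\subset\Sy^dW$ with
$\lambda=(1-2\delta)Nd/m$, obtaining $g$ and $W'\subset W$. Let $\Pi$ be the
projection onto $gF_0$. Take an orthonormal basis of $W$ in which $\mu(gF_0)$
is diagonal, with entries $r_i$. These are at most $Nd/m$, and their average is
$\bar r=(1-t)Nd/m$. By Schur's lemma and Lemma \ref{lem:moments},
$\tr(\hat X\hat Z)=\kappa N\tr(XZ)$ for traceless $X,Z$. So the component of
$1-\Pi$ in $H_1$ is $\hat X$, where $X$ is diagonal with entries
$\xi_i=(\bar r-r_i)/(\kappa N)$. With $\phi$ as in Lemma \ref{lem:moments},
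\[ \omega:=\|\Pi_1\|^2/N=\mathbb{E}\phi^2=\kappa\sum_i\xi_i^2
\le\|1-\Pi\|^2/N=t. \]
As $\kappa=(1+o(1))d/m$, we have $\xi_i\ge-2t$ for all $i$. Also
$\xi_i\ge\delta$ if $r_i\le\lambda$, and $\xi_i\le3\delta$ if $r_i\ge\lambda$.
In particular, only $o(m/d)$ of the $r_i$ are at most $\lambda$.

Suppose that some $r_i<\lambda$. Then the codimension $k$ of $W'$ in $W$
satisfies $1\le k=o(m/d)$, and Lemma \ref{lem:scale} gives
$|F_0|-|F\cap\Sy^dW'|\le\lambda k=(1-2\delta)kNd/m$. By \eqref{opt}, the same
quantity is at least $(1-\delta)(N-P_d(m-k))=(1-\delta-o(1))kNd/m$. This
contradiction shows that $|\xi_i|\le3\delta$ for all $i$.

In the orthonormal basis of normalised monomials, the diagonal entries $\psi$
of $1-\Pi$ lie in $[0,1]$ and have average $t$. By H\"older's inequality and
Lemma \ref{lem:moments},
\[ \omega=\mathbb{E}\psi\phi\le t^{3/4}(\mathbb{E}\phi^4)^{1/4}
\le O\big((\delta^2+t)^{1/4}\big)t\le t/4, \]
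for small $\delta$. Since $\sum_{j\ge1}\|\Pi_j\|^2=t(1-t)N$, we get
$\sum_jj\|\Pi_j\|^2\ge(2(1-t)-\frac14)tN$. Now \eqref{inside} follows from
Lemma \ref{lem:gap}, as $\Lambda(gF_0)=\Lambda(F_0)$.

\medskip\noindent\emph{The part outside $W$.} Grade the symmetric algebra of
$V=W\oplus Y$ by the degree in $Y$. Let $\tilde F$ be spanned by the top degree
parts of the elements of $F$, and let $D=\pl\tilde F$. Then $|\tilde F|=|F|$,
and the part of $\tilde F$ of degree zero is $F_0$. Also $|D|\le|\pl F|$, as $D$
is spanned by top degree parts of elements of $\pl F$. Therefore
\[ \Lambda(F)\ge\Lambda(F_0)+\Theta,\qquad\text{where }
\Theta=(m+d-1)\out(D)-dsN. \]
By Lemma \ref{lem:lym} we have $|\pl F_0|\ge(1-t)N'$, so $\out(D)=o(N')$. We
claim that
\begin{equation}\label{outside}
\Theta\ge-(1-\delta/20)sN.
\end{equation}

First consider the part $M\subset Y\otimes\Sy^{d-1}W$ of $\tilde F$ of degree
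one. Let $\beta=1-\delta/2$. Every $U'\subset Y$ of dimension $k\ge1$ satisfies
$|M\cap(U'\otimes\Sy^{d-1}W)|<\beta kN'$. Indeed, if $k>\delta m/(4d)$ then
$|M|\le sN=o(kN')$. Otherwise, \eqref{opt} with $W'=W+U'$ bounds this dimension
by
\[ (1-\delta)(P_d(m+k)-N)\le(1-\delta)kN'\exp(kd/m)<\beta kN'. \]
So in Lemma \ref{lem:scale}, applied to $M$ with $\lambda=\beta N'$, we must
have $U'=0$. This gives $g\in GL(Y)$ with $\mu(gM)\le\beta N'$. The projection
$\Pi$ onto $gM$ has $\Pi_0=\mu(gM)\otimes1/N'$, so $\|\Pi_0\|^2\le\beta|M|$ and
$\sum_jj\|\Pi_j\|^2\ge(1-\beta)|M|$. Lemma \ref{lem:gap} with $k=d-1$ now gives
\begin{equation}\label{module}
(m+d-1)|\pl_WM|-d|M|\ge-(1-\delta/3)|M|\ge-(1-\delta/3)sN.
\end{equation}

Next let $G_i\subset D$ be the pieces of $\tilde F$ outside $W$, so that
$\sum_i|G_i|=sN$ and $|G_i|\le(1+o(1))N'$. We use the following consequence of
Lemma \ref{lem:lym} and $k\rho^{-1/k}\ge k-\log\rho$: for $j\in\{1,2\}$ and
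$\rho\ge1$,
\begin{equation}\label{crude}
G\subset\Sy^{d-j}V,\quad|G|\le\rho P_{d-j}(m)\quad\Longrightarrow\quad
\Lambda(G)\ge-(j+\log\rho)|G|.
\end{equation}
(This is trivial if $d=j$.) Call $G_i$ \emph{regular} if $\Lambda(G_i)<|G_i|$,
and let $\Sigma$ be the sum of $\Lambda(G_i)$ over the other pieces. By
\eqref{pieces} and \eqref{crude},
\begin{equation}\label{first}
\Theta\ge\sum_i\Lambda(G_i)\ge\Sigma-(1+o(1))sN.
\end{equation}

To obtain a second bound, put
$\Theta_i=(m+d-1)\out(\pl G_i)-d\out(G_i)$. The spaces $\tilde F$, $D$ and $G_i$
are graded, and $\pl_{y_i}$ lowers the degree in $Y$ by one. So the part of
$\tilde F$ of degree at least two has dimension $\sum_i\out(G_i)$, and the
corresponding part of $D$ has dimension at least $\sum_i\out(\pl G_i)$. The
part of $D$ of degree one contains $\pl_WM$. Thus \eqref{module} gives
$\Theta\ge-(1-\delta/3)sN+\sum_i\Theta_i$.

The pieces of $G_i$ lie in $\pl G_i$. So if $|\pl G_i|\le10P_{d-2}(m)$ then
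$\Theta_i\ge-5\out(G_i)$, by \eqref{pieces} and \eqref{crude}. We distinguish
three cases.
\begin{enumerate}[(a)]
\item $G_i$ is regular. Then $(m+d-1)|\pl G_i|<(d+1)|G_i|$. This implies
$|\pl G_i|\le10P_{d-2}(m)$ and $a(G_i)\ge(m-1)\frac{d-1}{d+1}$. As
$K(G_i)\ge1$, we deduce
$|G_i|\ge\big((1-\frac1m)\frac{d-1}{d+1}\big)^{d-1}N'\ge N'/10$. Hence
$\Theta_i\ge-5\out(D)\ge-o(|G_i|)$.
\item $G_i$ is not regular and $|\pl G_i|\le10P_{d-2}(m)$. Then
$\Theta_i\ge-5|G_i|\ge-5\Lambda(G_i)$.
\item $|\pl G_i|>10P_{d-2}(m)$. Then
$\Lambda(G_i)\ge10(d-1)N'-d|G_i|\ge d|G_i|$, so
$\Theta_i\ge-d|G_i|\ge-\Lambda(G_i)$.
\end{enumerate}
Altogether, $\Theta\ge-(1-\delta/3+o(1))sN-5\Sigma$. Adding five times
\eqref{first} gives $6\Theta\ge-(6-\delta/3+o(1))sN$, which proves
\eqref{outside}.

\medskip\noindent\emph{Conclusion.} Writing $a^*=a^*(F)$, we have
$\Lambda(F)=(m-a^*)|\pl F|$. By the mean value theorem,
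$\log(N/P_d(a^*))=(1+o(1))(m-a^*)d/m=(1+o(1))\Lambda(F)/N$. So \eqref{inside}
and \eqref{outside} give
\[ \eta\ge\log K^*(F)=\log(1+s-t)+\log(N/P_d(a^*))
\ge\tfrac12t+\tfrac{\delta}{20}s-o(s+t). \]
Thus $s+t=O(\eta)$, and $F$ is $O(\eta)$-close to $W$.
\end{proof}

\section{Stability for the theorems of Green and Macaulay}

In the first two subsections we transfer an approximation from a general
section or link back to $F$, with some loss. The last two combine this with
local stability to prove the main theorems.

\subsection{Lifting from sections}

The comparison of two general hyperplanes in the following proof is a robust
version of an argument of Green \cite{Green} (see also \cite{BZ}).

\begin{lem}\label{lem:section}
There is an absolute constant $c_1>0$ with the following property. Suppose
$d\ge2$, $\tau\le c_1\sigma(F)$ and $K(F)\le1+\tau$. Suppose also that for
general $\ell$ we have $|F^\ell|\ge2$, $K(F^\ell)\le1+\tau$, and $F^\ell$ is
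$\tau$-linear. Then $F$ is $O(\tau)$-linear.
\end{lem}

\begin{proof}
Let $F^\ell$ be $\tau$-close to $W_\ell$. Intersecting with $\ker\ell$, we may
assume $W_\ell\subset\ker\ell$. Put $m=|W_\ell|$, $a=a(F)$ and $b=a(F^\ell)$.
The numbers $P_d(m)$, $P_d(b)$ and $P_d(a-1)$ agree up to factors $1+O(\tau)$,
and $b\ge3/2$ by Lemma \ref{lem:base}. So $m\ge2$, and $d/(m+d)$ has the same
order as $\sigma(F)$. As $P_d(m+1)/P_d(m)=1+d/m$, the value of $m$ does not
depend on $\ell$.

Let $\Omega$ be the symmetric open set of pairs $(\ell,\ell')$ of general forms
for which $G=F^\ell\cap F^{\ell'}$ has the least possible dimension. For such a
pair,
\[ |G|=|F^\ell|-u(F^\ell)=K(F^\ell)P_d(b-1)=(1+O(\tau))P_d(m-1). \]
Let $F_0=F^\ell\cap\Sy^dW_\ell$, and let $G_i$ be the pieces of $F^\ell$ outside
$W_\ell$. We have $|G\cap\Sy^dW_\ell|\ge|F_0|-u(F_0)$ and
$|G_i|\le\tau|F^\ell|\le P_{d-1}(m)$. So \eqref{pieces} and Lemma \ref{lem:lym}
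give
\[ \out_{W_\ell}(G)\le\sum_i(|G_i|-u(G_i))
\le\tfrac{m-1}{m+d-2}\tau|F^\ell|=O(\tau)P_d(m-1). \]
The same holds for $W_{\ell'}$. Hence
$P_d(|W_\ell\cap W_{\ell'}|)\ge(1-O(\tau))P_d(m-1)>P_d(m-2)$ if $c_1$ is small,
that is, $|W_\ell\cap W_{\ell'}|\ge m-1$.

Fix $(\ell_1,\ell_2)\in\Omega$ with $\ell_2$ not identically zero on
$W_{\ell_1}$, and write $W_i=W_{\ell_i}$. Then $|W_1\cap W_2|=m-1\ge1$, and
$W=W_1+W_2$ has dimension $m+1$. For general $\ell$ we have
$W_\ell\cap W_i=W_i\cap\ker\ell$ for $i=1,2$, by comparing dimensions. These two
hyperplanes of $W_\ell$ are distinct, since $\ell$ does not vanish on
$W_1\cap W_2$. Therefore $W_\ell\subset W$.

It follows that a general section of $F_1=F\cap\Sy^dW$ has dimension at least
$(1-\tau)P_d(m)$. By Lemma \ref{lem:lym} this dimension is at most
$\frac{m}{m+d}|F_1|$, so $|F_1|\ge(1-\tau)P_d(m+1)$. Finally,
$|F|=K(F)P_d(a)=(1+O(\tau))P_d(m+1)$ by Lemma \ref{lem:binom}.
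\end{proof}

\subsection{Lifting from links}

\begin{lem}\label{lem:link}
There is an absolute constant $c_2>0$ with the following property. Suppose
$d\ge2$, $\tau\le c_2$, $K(F)\le1+\tau$, and that for general $\ell$ the link
$F_\ell$ is $\tau$-linear with $K(F_\ell)\le1+\tau$. Write $\sigma=\sigma(F)$.
\begin{enumerate}[(i)]
\item For general $\ell$, the section $F^\ell$ is $O(\tau+\sigma)$-linear.
\item If $d\ge3$ and $\tau\le c_2\sigma^2$ then $F$ is $O(\tau)$-linear.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_\ell$ be $\tau$-close to $W_\ell$, and put $m=|W_\ell|$ and $a=a(F)$. As
$|F_\ell|=K(F)P_{d-1}(a)$, Lemma \ref{lem:binom} gives
$P_d(m)=(1+O(\tau))|F|$. Any piece $G_i$ of any subspace of $F$ has
$|G_i|\le u(F)\le2P_{d-1}(a)$, so Lemma \ref{lem:lym} gives
\begin{equation}\label{piecebound}
|G_i|\le4u(G_i)/\sigma.
\end{equation}

For (i), take the pieces of $F^\ell$ outside $W_\ell$. By \eqref{pieces} and
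Lemma \ref{lem:osc},
\[ \sum_iu(G_i)\le\out(\pl F^\ell)\le\out(F_\ell)\le\tau\sigma|F|. \]
So $\out(F^\ell)\le4\tau|F|$ by \eqref{piecebound}. As
$|F^\ell|=(1-\sigma)|F|$, this proves (i).

For (ii), let $G=\pl_\ell\pl_{\ell'}F$ for a general pair $(\ell,\ell')$. Then
$|G|=u(F_\ell)=(1+O(\tau))P_{d-2}(m)$ by Lemma \ref{lem:binom}. Also
$\out_{W_\ell}(G)\le\tau|F_\ell|=O(\tau/\sigma)P_{d-2}(m)$, and likewise for
$W_{\ell'}$. As $\frac{d-2}{m+d-3}\ge\sigma/6$, we obtain
\[ P_{d-2}(|W_\ell\cap W_{\ell'}|)\ge(1-O(\tau/\sigma))P_{d-2}(m)
>P_{d-2}(m-1). \]
Thus $W_\ell\subset W_{\ell'}$, and equality holds by symmetry. So there is a
fixed $W$ with $W_\ell=W$ for general $\ell$. By \eqref{pieces}, the pieces of
$F$ outside $W$ satisfy $\sum_iu(G_i)\le\out(F_\ell)\le\tau\sigma|F|$. Hence
$\out(F)\le4\tau|F|$ by \eqref{piecebound}.
\end{proof}

\subsection{Stability for Green's theorem}

Both main theorems are consequences of the following statement.

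\begin{thm}\label{thm:dual}
There is an absolute constant $C_0$ such that every $F\subset\Sy^dV$ with
$d\ge1$, $|F|\ge2$ and $K(F)\le1+\eta$ is $C_0\eta$-linear.
\end{thm}

\begin{proof}
We choose, in this order, a small constant $c_0$, a large constant $C_0$ and a
small constant $\eta_0$. We prove the statement for $\eta\le\eta_0$ by induction
on $d+|V|$; afterwards, increasing $C_0$ to $1/\eta_0$ makes it trivial for
larger $\eta$. If $d=1$ we take $W=F$. So suppose $d\ge2$, and write $a=a(F)$
and $\sigma=\sigma(F)$. By Lemma \ref{lem:base}, $a\ge3/2$. By Lemma
\ref{lem:rec}, a general link or a general section has $K\le1+\eta$.

Suppose first that $\sigma\le c_0$. Then $a\ge d/(2c_0)$, and general links and
sections have dimension at least $2$. We apply the induction hypothesis to
whichever has $K\le1+\eta$, followed by Lemma \ref{lem:link}(i) if it is the
link. In either case a general section $F^\ell$ is $O(C_0\eta+c_0)$-linear. By
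Lemma \ref{lem:star}, for small $c_0$ and $\eta_0$ it satisfies the hypotheses
of Lemma \ref{lem:local}, with $O(\eta)$ in place of $\eta$. So $F^\ell$ is
$C_1\eta$-linear and $K(F^\ell)\le1+C_1\eta$, where $C_1\ge1$ is absolute and
does not depend on $C_0$.

If $C_1\eta\le c_1\sigma$ then $F$ is $O(C_1\eta)$-linear by Lemma
\ref{lem:section}. Otherwise $\sigma<C_1\eta/c_1$, and the same conclusion
holds because $|F^\ell|=(1-\sigma)|F|$. For large $C_0$, this completes the
induction step when $\sigma\le c_0$.

Now suppose that $\sigma>c_0$. If $d=2$ then $a<2/c_0$. In this case
$u=u(F)=K(F)a$ satisfies $0\le u-a\le\eta a$, and $|F|=P_2(u)-u(u-a)/2$ is an
integer. For small $\eta_0$ this forces $u=a$. As $u(F_\ell)=1$, alternative
(ii) of Lemma \ref{lem:rec} holds. Thus for every $d\ge2$, either alternative
(ii) holds, or $d\ge3$ and alternative (i) holds.

If (ii) holds and $|F^\ell|=1$, then $a\le a(F^\ell)+1=2$, and we are done by
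Lemma \ref{lem:base}. In the remaining cases the relevant section or link has
dimension at least $2$ (note that $|F_\ell|\ge P_{d-1}(a)>1$), so it is
$C_0\eta$-linear by induction. Then $F$ is $O(C_0\eta)$-linear, by Lemma
\ref{lem:section} or Lemma \ref{lem:link}(ii). For small $\eta_0$, Lemma
\ref{lem:rigid} shows that $F$ is in fact $2\eta$-linear.
\end{proof}

Linear ideals $\p$ correspond to subspaces $W\subset V$, with
$\p_j^\perp=\Sy^jW$, and
\begin{equation}\label{distance}
\dist_j(I,\p)=|I_j^\perp|+|\Sy^jW|-2|I_j^\perp\cap\Sy^jW|.
\end{equation}
In proving Theorems \ref{thm:mac} and \ref{thm:green} we may assume that $\eta$
is small, as otherwise we can take $\p=(X_1,\dots,X_n)$. Let $\Delta$ be as in
Lemma \ref{lem:binom}(ii).

\begin{proof}[Proof of Theorem \ref{thm:green}]
Let $F=I_d^\perp$ and $\eps=\eta d/(xL)$. Then
$u(F)=h_d-\bar h_d\le(1+\eps\frac{x-1}{d})P_{d-1}(x)$, so
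\[ a(F)-1=\frac{d\bar h_d}{u(F)}\ge\frac{(x-1)(1-\eps)}{1+\eps(x-1)/d}
\ge x-1-\frac{\eps x(x+d)}{d}=x-1-\Delta. \]
Thus $K(F)\le\exp(4\eta)$, and the result follows from Theorem \ref{thm:dual}
and \eqref{distance}.
\end{proof}

\subsection{Stability for Macaulay's theorem}

\begin{proof}[Proof of Theorem \ref{thm:mac}]
Let $F=I_{d+1}^\perp$, so $(1-\eta)P_{d+1}(x)\le|F|\le P_{d+1}(x)$. Since
$u(F)\le|\pl F|\le h_d$, we have
\[ a(F)\ge(d+1)h_{d+1}/h_d-d\ge(1-\eta/L)(x+d)-d=x-\Delta, \]
and so $K(F)=u(F)/P_d(a(F))\le\exp(4\eta)$. If $|F|\ge2$ then $F$ is
$O(\eta)$-close to some $W$ by Theorem \ref{thm:dual}. If $|F|=1$ then
$h_d\le P_{d+1}(x)<2$, so $|\pl F|=1$ and $F=\Sy^{d+1}W$ with $|W|=1$. In both
cases \eqref{distance} gives the required bound for $j=d+1$.

Let $m=|W|$. By Lemma \ref{lem:binom}, $P_d(m)=(1+O(\eta))h_d$. The space
$I_d^\perp\cap\Sy^dW$ contains $\pl(F\cap\Sy^{d+1}W)$, which has dimension at
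least $(1-O(\eta))P_d(m)$ by Lemma \ref{lem:lym}. This gives the bound for
$j=d$.
\end{proof}

\section{Applications}

We start with the approximate form of persistence.

\begin{proof}[Proof of Theorem \ref{thm:persist}]
Let $R/\p$ be a polynomial ring in $m$ variables. Then
$|P_d(m)-h_d|\le\dist_d(I,\p)\le C\eta h_d$. As $\eta\le c$, for small $c$ we
have $P_j(m)\ge P_j(x)/2$ for all $j\le d$. Suppose that a generator of $I$ has
non-zero image in $R/\p$. As $R/\p$ is a domain, the multiples of this generator
show that
\[ \dist_{d+1}(I,\p)\ge P_{d+1-e}(m)\ge P_{d+1-e}(x)/2. \]
But $\dist_{d+1}(I,\p)\le C\eta P_{d+1}(x)\le CcP_{d+1-e}(x)$, which is a
contradiction if $Cc<1/2$. So $I\subset\p$, and the other statements follow.
\end{proof}

For the application to sumsets we need to be able to choose a coordinate
subspace.

\begin{lem}\label{lem:torus}
If $I$ is a monomial ideal, then the minimum of $\dist_j(I,\p)$ over linear
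ideals is attained by an ideal generated by variables.
\end{lem}

\begin{proof}
For given $m$, the subspaces $W$ of dimension $m$ that maximise
$|I_j^\perp\cap\Sy^jW|$ form a non-empty closed subset of the Grassmannian,
which is invariant under the diagonal torus. By Borel's fixed point theorem it
contains a fixed point, that is, a coordinate subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Take one variable for each element of $A$, so that each monomial of degree
$j\ge1$ represents an element of $jA$. Call a monomial \emph{standard} if it is
lexicographically least among those of its degree that represent the same
element. Divisors of standard monomials are standard, so the other monomials
span an ideal $I$ with $h_j=|jA|$ for all $j\ge1$.

By Theorem \ref{thm:mac} and Lemma \ref{lem:torus}, there is $B\subset A$ such
that the number $k$ of standard monomials of degree $d$ in the variables of $B$
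satisfies $|dA|+P_d(|B|)-2k\le C\eta|dA|$. As $k$ is at most both $|dA|$ and
$P_d(|B|)$, we get $k\ge(1-C\eta)\max\{|dA|,P_d(|B|)\}$. These monomials
represent distinct elements of $dB$, so $|dB|\ge k$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:mac} determines, up to absolute constants, when near-equality
in the real-variable form of Macaulay's bound forces an ideal to be nearly
linear. We have not tried to compute the constants. It remains open to find a
result of the same strength for the exact form of the bound, where the linear
ideals would have to be replaced by the larger class of ideals with maximal
growth. It would also be interesting to describe the spaces for which $K(F)$ is
bounded but not close to $1$. In large degree these include the spaces
$I_d^\perp$ arising from varieties of bounded degree.

For fixed $n$ and $d$, Theorems \ref{thm:mac} and \ref{thm:green} amount to
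finitely many first-order statements, so they hold over every algebraically
closed field of characteristic zero. Our proofs use this assumption both in
differentiating and in choosing inner products. Some restriction on the
characteristic is needed for Theorem \ref{thm:green}, even when $\eta=0$ (see
\cite{BZ}). Gotzmann's theorem needs no such restriction, which leads us to the
following.

\begin{conjecture}
Theorem \ref{thm:mac} holds over every algebraically closed field, with a
constant $C$ that does not depend on the field.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AMS} J. Ahn, J. Migliore and Y.-S. Shin, Green's theorem and
Gorenstein sequences, arXiv:1609.04650.

\bibitem{BGM} A. Bigatti, A. V. Geramita and J. Migliore, Geometric
consequences of extremal behavior in a theorem of Macaulay, \emph{Trans. Amer.
Math. Soc.} 346 (1994), 203--235.

\bibitem{BZ} M. Boij and F. Zanello, Some algebraic consequences of Green's
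hyperplane restriction theorems, \emph{J. Pure Appl. Algebra} 214 (2010),
1263--1270.

\bibitem{CM} L. Chiantini and J. Migliore, Almost maximal growth of the Hilbert
function, arXiv:1403.1409.

\bibitem{Eliahou} S. Eliahou, Wilf's conjecture and Macaulay's theorem,
arXiv:1703.01761.

\bibitem{EM} S. Eliahou and E. Mazumdar, Iterated sumsets and Hilbert
functions, arXiv:2006.08998.

\bibitem{Flanders} H. Flanders, On spaces of linear transformations with
bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{FSG} C. Franks, T. Soma and M. X. Goemans, Shrunk subspaces via
operator Sinkhorn iteration, arXiv:2207.08311.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose
Fourier transform is concentrated on the first two levels, \emph{Adv. in Appl.
Math.} 29 (2002), 427--437.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First
Course}, Springer, 1991.

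\bibitem{Gotz} G. Gotzmann, Eine Bedingung f\"ur die Flachheit und das
Hilbertpolynom eines graduierten Ringes, \emph{Math. Z.} 158 (1978), 61--70.

\bibitem{Green} M. Green, Restrictions of linear series to hyperplanes, and
some results of Macaulay and Gotzmann, in \emph{Algebraic Curves and Projective
Geometry (Trento, 1988)}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem{Keevash} P. Keevash, Shadows and intersections: stability and new
proofs, \emph{Adv. Math.} 218 (2008), 1685--1703.

\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the
cube, \emph{J. Combin. Theory Ser. B} 145 (2020), 113--144.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation
spaces, in \emph{Algebraic Geometry (Copenhagen, 1978)}, Lecture Notes in Math.
732, Springer, 1979, 233--243.

\bibitem{Mac} F. S. Macaulay, Some properties of enumeration in the theory of
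modular systems, \emph{Proc. London Math. Soc.} 26 (1927), 531--555.

\bibitem{Otw} A. Otwinowska, Sur la fonction de Hilbert des alg\`ebres
gradu\'ees de dimension 0, \emph{J. Reine Angew. Math.} 545 (2002), 97--119.

\end{thebibliography}
\end{document}
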